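\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
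\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}

\title{1-Hyperreflexivity and Skew-Symmetric Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spaces of operators with distance constant $1$ are classified by a
short elementary argument. It is shown that the classification of
Davidson and Levene omits one family, whose smallest member is the space
of $3\times3$ skew-symmetric matrices. Their statement holds for exactly
those $1$-hyperreflexive spaces which have no compression of this kind,
and these include the unital algebras.
\subsection*{Keywords} $1$-hyperreflexivity, distance formula, nest
bimodule, skew-symmetric operator
\end{abstract}
\maketitle

A reflexive space of operators is determined by its action on individual
vectors. Hyperreflexivity asks that the distance to the space be
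controlled in the same way, and in a few important cases the control is
exact:
\[
 \dist(T,\S)=\sup_{\|x\|=1}\dist(Tx,\S x)\quad\text{for every operator }T.
\]
Such a space $\S$ is called $1$-hyperreflexive. Arveson \cite{Arv} proved
this formula for nest algebras. Stampfli \cite{St} obtained it for the
scalars, and Magajna \cite{Mg} for every one-dimensional space.

Davidson and Levene \cite{DL} combined these examples in two ways. Atoms
of a nest bimodule may be cut down to one-dimensional spaces, and the
results may be placed on the diagonal of a block matrix whose other
entries are free. Their main theorem \cite[Theorem~1.1]{DL} asserts that
this produces all $1$-hyperreflexive spaces. The proof passes through
masa bimodules, a classification in sizes $2\times2$ and $2\times3$, and
a study of noncommuting range projections.

That theorem is false as stated. The $3\times3$ skew-symmetric matrices
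are $1$-hyperreflexive and are not on the list
(Proposition~\ref{P:counter}). Skew-symmetric operators were studied by
Benhida, Kli\'s-Garlicka and Ptak \cite{BKP}, who showed that they form a
hyperreflexive space with constant at most $3$. The constant is in
fact $1$.

The purpose of this paper is to give a simple proof of the correct
classification, Theorem~\ref{T:main}. It differs from the one in
\cite{DL} only by admitting atoms of skew-symmetric type. It contains the
sufficiency half of their theorem, and Corollary~\ref{C:DL} determines
exactly when the necessity half holds.

The main idea is that $1$-hyperreflexivity can be tested on two rank one
annihilators at a time (Theorem~\ref{T:test}). After that, no norm is
estimated. An equivalence relation produces the diagonal blocks, and a
maximal chain produces the nests. We use trace class duality, the polar
decomposition, the convexity of the numerical range of a $2\times2$
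matrix, and Zorn's lemma. No result of \cite{DL} is assumed, and the
distance formulae mentioned above come out as special cases.

\section{The Building Blocks}

Let $\H$ and $\K$ be complex Hilbert spaces of any dimension, and let
$\S$ be a linear subspace of $\B(\H,\K)$. For $x\in\H$ and $y\in\K$,
define a functional \emph{on $\S$} by
\[ \om_{x,y}(S)=\ip{Sx,y}. \]
Call $(x,y)$ a \emph{null pair} if $\om_{x,y}=0$, and call it
\emph{proper} if $x$ and $y$ are both non-zero. The null pairs form a
closed subset of $\H\times\K$. Put
\[
 \beta_\S(T)=\sup\{|\ip{Tx,y}| : (x,y)\text{ null},\ \|x\|,\|y\|\le1\}.
\]
This equals $\sup_{\|x\|=1}\dist(Tx,\S x)$, and is at most $\dist(T,\S)$.
The space $\S$ is \emph{reflexive} if it contains every $T$ with
$\beta_\S(T)=0$. Equivalently, it is defined by some family of equations
$\ip{Tx,y}=0$. A \wot-closed space is \emph{$1$-hyperreflexive} if
$\beta_\S(T)=\dist(T,\S)$ for all $T$. Such a space is reflexive.

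Three kinds of space will serve as atoms.

\smallskip\noindent
\textbf{E1.} The whole space $\B(\H,\K)$.

\smallskip\noindent
\textbf{E2.} $\bC X$ for an operator $X$, possibly $0$.

\smallskip\noindent
\textbf{E3.} The space
\[
 \A(J)=\{T\in\B(\H,\K):\ip{Tx,Jx}=0\text{ for all }x\in\dom J\},
\]
where $\dim\H\ge3$ and $J$ is a closed injective conjugate linear
operator, possibly unbounded, with dense domain in $\H$ and dense range
in $\K$.
\smallskip

When $J$ is complex conjugation on $\bC^n$, the space $\A(J)$ consists of
the skew-symmetric matrices.

A nest is a chain of closed subspaces which contains $0$ and the whole
space, and is closed under intersections and closed spans. A
\emph{ladder} is a set $\L$ of pairs $(N,M)$ of closed subspaces
$N\subset\H$, $M\subset\K$ such that the spaces $N\oplus M$ form a nest in
$\H\oplus\K$. Pairs are ordered by inclusion in both coordinates. An
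\emph{atom} $a$ of $\L$ consists of two consecutive members
$(N,M)<(N^+,M^+)$. Write $B_a$ and $A_a$ for the projections onto
$N^+\ominus N$ and $M^+\ominus M$, and put $T_a=A_aT|_{B_a\H}$. Given a
space $\E_a\subset\B(B_a\H,A_a\K)$ for each atom, define
\[
 \fX(\L,\E)=\{T: TN\subset M\text{ for all }(N,M)\in\L,\
 T_a\in\E_a\text{ for all }a\}.
\]
We call this space \emph{triangular} if each $\E_a$ has type E1, E2 or E3.

\begin{rem}\label{R:dictionary}
The spaces constructed in \cite[Lemma~2.1]{DL} are the triangular spaces
with no atom of type E3. That construction starts from nests $\N$ and
$\M$, an order preserving map $\theta:\N\to\M$, and the nest bimodule
$\{T:TN\subset\theta(N)\text{ for }N\in\N\}$. It selects gaps $N_i<N_i^+$
and $M_i<M_i^+$ with $\theta(N_i)\subset M_i$ and $\theta(N_i^+)=M_i^+$,
and restricts the corresponding matrix entries to spaces $\bC X_i$.

The pairs $(N,\theta(N))$ and $(N_i,M_i)$, together with $(0,0)$ and
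$(\H,\K)$, form a chain. Its completion is a ladder which describes the
same space, with type E2 on the selected atoms and type E1 on the rest.
Conversely, the two coordinates of a ladder $\L$ form nests. Let
$\theta(N)$ be the least $M$ with $(N,M)\in\L$, and select the atoms of
type E2 for which $A_a$ and $B_a$ are non-zero. For separable spaces
there are only countably many of these, as in \cite{DL}.
\end{rem}

\begin{thm}\label{T:main}
A \wot-closed subspace $\S$ of $\B(\H,\K)$ is $1$-hyperreflexive if and
only if there are partitions of the identity $\{D_j\}$ on $\H$ and
$\{C_j\}$ on $\K$, with a common index set, and triangular spaces
$\fX_j\subset\B(D_j\H,C_j\K)$ such that
\begin{equation}\label{E:blocks}
 \S=\{T\in\B(\H,\K): C_jTD_j\in\fX_j\text{ for all }j\}.
\end{equation}
\end{thm}

The proof is completed in Section~\ref{S:atoms}. The statement in
\cite{DL} is the same with type E3 left out. We show first that this
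cannot be done.

\begin{prop}\label{P:counter}
The space $\S$ of $3\times3$ complex skew-symmetric matrices is
$1$-hyperreflexive. It does not have the form \eqref{E:blocks} with atoms
of types $\mathrm{E1}$ and $\mathrm{E2}$ alone.
\end{prop}

\begin{proof}
Given $T$, put $R=\frac12(T+T^t)$ and $q(x)=x^tTx=x^tRx$. Each pair
$(x,\bar x)$ is null, so $|q(x)|\le\beta_\S(T)\|x\|^2$. For unit vectors
$x$ and $y$, the parallelogram law gives
\[ 4|y^tRx|=|q(x+y)-q(x-y)|\le4\beta_\S(T). \]
Since $T-R\in\S$, we get $\dist(T,\S)\le\|R\|\le\beta_\S(T)$.

The space $\S$ has dimension $3$ and contains no operator of rank one.
If it had the form in question, then $C_i\B(\H,\K)D_j\subset\S$ for
$i\ne j$, so there could be only one block. In the language of
Remark~\ref{R:dictionary}, the two nests divide a matrix into cells, and
the bimodule is a staircase of cells. An unselected cell of the staircase
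would contribute operators of rank one, so all its cells are selected.
Selected cells lie in distinct rows and columns. But a staircase
containing two such cells also contains a cell in the row of one and the
column of the other. So there is at most one cell, and $\dim\S\le1$, a
contradiction.
\end{proof}

The example contradicts \cite[Lemma~4.2]{DL}. For $x=e_1$, $y=e_1+e_2$
and $z=e_1+e_3$, that lemma asserts that $\S x\cap\S y=\S x\cap\S z$.
These spaces are $\bC e_3$ and $\bC e_2$. The proof there takes a certain
$3\times2$ compression to be four-dimensional, and here it has dimension
three.

\section{A Two-Dimensional Test}

Say that null pairs $(x,y)$ and $(x',y')$ are \emph{linked} if
$\om_{x,y'}$ and $\om_{x',y}$ are linearly dependent. Two elements
$(x,y)$ and $(x',y')$ of $\H\times\K$ are \emph{orthogonal} if
$x\perp x'$ and $y\perp y'$. A null pair which is not proper is linked to
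every null pair.

\begin{thm}\label{T:test}
A \wot-closed subspace is $1$-hyperreflexive if and only if it is
reflexive and any two of its null pairs are linked or orthogonal.
\end{thm}

We work in the predual, as in \cite{Arv2,Lar}. For a trace class operator
$\phi:\H\to\K$, put $\ip{T,\phi}=\tr(\phi^*T)$. Thus
$\ip{T,yx^*}=\ip{Tx,y}$, where $yx^*$ is the operator
$u\mapsto\ip{u,x}y$. If $\phi=V|\phi|$ is the polar decomposition, then
$\ip{V,\phi}=\|\phi\|_1$.

The first lemma corresponds to the $2\times2$ case in
\cite[Theorem~3.1]{DL}. The compactness step is the one used in
\cite[Theorem~2.5]{DL}.

\begin{lem}\label{L:unlinked}
If $\S$ is $1$-hyperreflexive, then null pairs $(x_1,y_1)$ and
$(x_2,y_2)$ which are not linked are orthogonal.
\end{lem}

\begin{proof}
As $\om_{x_1,y_2}$ and $\om_{x_2,y_1}$ are non-zero, the spaces
$E=\spn\{x_1,x_2\}$ and $F=\spn\{y_1,y_2\}$ are two-dimensional. We may
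take all four vectors to have norm one. For $u=a_1x_1+a_2x_2$ and
$v=b_1y_1+b_2y_2$,
\[ \om_{u,v}=a_1\bar b_2\,\om_{x_1,y_2}+a_2\bar b_1\,\om_{x_2,y_1}. \]
So every proper null pair in $E\times F$ lies in $\bC x_i\times\bC y_i$
for $i=1$ or $2$.

Let $\phi=y_1x_1^*+y_2x_2^*=V|\phi|$. Then $V$ maps $E$ isometrically
onto $F$ and vanishes on $E^\perp$. Since $\ip{V-S,\phi}=\|\phi\|_1$ for
all $S\in\S$, we have $\dist(V,\S)=1$. Hence there are null pairs of unit
vectors with $\ip{Vu_n,v_n}\to1$. This forces $\dist(u_n,E)\to0$ and
$\|Vu_n-v_n\|\to0$. A subsequence therefore converges to a proper null
pair $(u,Vu)\in E\times F$.

After relabelling, we conclude that $V^*y_1=\mu x_1$ with $|\mu|=1$. With
$z=V^*y_2$, this gives
\[ 0\le|\phi|=V^*\phi=\mu x_1x_1^*+zx_2^*. \]
Testing on a non-zero vector of $E$ orthogonal to $x_2$ shows that
$\mu=1$. So $zx_2^*$ is self-adjoint, and $z=\pm x_2$. Testing on a
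non-zero vector of $E$ orthogonal to $x_1$ shows that $z=x_2$. Thus
$\ip{y_1,y_2}=\ip{x_1,x_2}$. The same argument applies with $-y_1$ in
place of $y_1$, so both inner products are zero.
\end{proof}

The second lemma is a predual form of Magajna's theorem for $2\times2$
matrices. As in \cite{St,Mg}, it comes from the convexity of a numerical
range.

\begin{lem}\label{L:linked}
Let $(x_1,y_1)$ and $(x_2,y_2)$ be linked null pairs. Put
$E=\spn\{x_1,x_2\}$, $F=\spn\{y_1,y_2\}$ and $\psi=y_1x_1^*+y_2x_2^*$.
Then $\psi=v_1u_1^*+v_2u_2^*$ for null pairs $(u_i,v_i)\in E\times F$ with
\[ \sum_{i=1}^2\big(\|u_i\|^2+\|v_i\|^2\big)=2\|\psi\|_1. \]
\end{lem}

\begin{proof}
The functionals $\om_{u,v}$ with $(u,v)\in E\times F$ span a space of
dimension at most one. So there is an $S\in\S$ such that a pair in
$E\times F$ is null exactly when $\ip{Su,v}=0$. By the singular value
decomposition, $\psi=YX^*$ where $X:\bC^2\to E$ and $Y:\bC^2\to F$
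satisfy $\tr X^*X=\tr Y^*Y=\|\psi\|_1$.

The matrix $Y^*SX$ has trace $\ip{S,\psi}=0$. Its numerical range is
convex and contains both diagonal entries, so it contains $0$. Hence
$Y^*SX$ has zero diagonal in some orthonormal basis $e_1,e_2$. Take
$u_i=Xe_i$ and $v_i=Ye_i$.
\end{proof}

For the converse of Lemma~\ref{L:unlinked} we improve a decomposition two
terms at a time, in the spirit of Jacobi's method for diagonalizing a
matrix.

\subsection*{Proof of Theorem~\ref{T:test}}
Necessity follows from Lemma~\ref{L:unlinked}. For sufficiency, let $\R$
be the linear span of the operators $yx^*$ with $(x,y)$ null. By
reflexivity, $\S$ is the annihilator of $\R$. So the Hahn--Banach theorem
gives
\[ \dist(T,\S)=\sup\{|\ip{T,\phi}|:\phi\in\R,\ \|\phi\|_1\le1\}. \]

Let $\phi=\sum_{k=1}^ny_kx_k^*$ with each $(x_k,y_k)$ null. Fix $n$, and
fix finite-dimensional subspaces of $\H$ and $\K$ containing these
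vectors. Among all such expressions for $\phi$ within these subspaces,
choose by compactness one which minimizes $\sum_k(\|x_k\|^2+\|y_k\|^2)$.
We claim that
\begin{equation}\label{E:gram}
 \ip{x_j,x_k}=\ip{y_j,y_k}\quad\text{for all }j,k.
\end{equation}

For $j=k$, this follows by comparing $(x_k,y_k)$ with $(tx_k,t^{-1}y_k)$
for $t>0$. If the two pairs are orthogonal, both sides vanish. Suppose
that $j\ne k$ and the pairs are linked, and write
$\psi=y_jx_j^*+y_kx_k^*=V|\psi|$. By minimality and Lemma~\ref{L:linked},
\[
 \sum_{i=j,k}\big(\|x_i\|^2+\|y_i\|^2\big)\le2\|\psi\|_1
 =2\re\sum_{i=j,k}\ip{Vx_i,y_i}.
\]
Equivalently,
\[
 \sum_{i=j,k}\big(\|x_i\|^2-\|Vx_i\|^2\big)
 +\sum_{i=j,k}\|Vx_i-y_i\|^2\le0.
\]
So $x_j$ and $x_k$ lie in the initial space of $V$, and $V$ carries them
to $y_j$ and $y_k$. This proves \eqref{E:gram}.

By \eqref{E:gram}, there is a partial isometry $W$ with $Wx_k=y_k$ for
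every $k$. Therefore
\[
 |\ip{T,\phi}|\le\beta_\S(T)\sum_k\|x_k\|\,\|y_k\|
 =\beta_\S(T)\ip{W,\phi}\le\beta_\S(T)\|\phi\|_1 .
\]
Hence $\dist(T,\S)\le\beta_\S(T)$. \qed

\section{The Diagonal Blocks}

Call a space \emph{linked} if any two of its null pairs are linked. In
this section we reduce the classification to reflexive linked spaces.

\begin{lem}\label{L:equiv}
If $\S$ is $1$-hyperreflexive, then being linked is an equivalence
relation on its proper null pairs.
\end{lem}

\begin{proof}
Only transitivity needs proof. Call $\xi\in\H\times\K$ a \emph{direction}
at a null pair $p$ if $p+t\xi$ is null for all real $t$. We make two
observations.

(i) \emph{If $p=(x,y)$ is linked to $(u,v)$, then $(au,bv)$ is a
direction at $p$ for some scalars $(a,b)\ne(0,0)$.} Indeed,
\[ \om_{x+tau,\,y+tbv}=t\,(a\,\om_{u,y}+\bar b\,\om_{x,v}). \]

(ii) \emph{If $p$ and $q$ are not linked, then any direction $\xi$ at $p$
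is orthogonal to any direction $\eta$ at $q$.} The independence of two
functionals is witnessed by a non-zero $2\times2$ determinant. So
$p+s\xi$ and $q+t\eta$ are not linked for small $s$ and $t$, and they are
orthogonal by Lemma~\ref{L:unlinked}. Take the coefficient of $st$ in the
two inner products.

Now suppose that $p=(x_1,y_1)$ and $q=(x_2,y_2)$ are not linked, but that
both are linked to a proper null pair $(u,v)$. By (i) there are non-zero
directions $(au,bv)$ at $p$ and $(cu,dv)$ at $q$. By (ii), $ac=bd=0$.
Interchanging $p$ and $q$ if necessary, we have $a=d=0$. Thus $(x_1,v)$
and $(u,y_2)$ are null.

The vector $(u,0)$ is a direction at both $(x_1,v)$ and $q$. By (ii),
these two pairs are linked. By (i), $(c'x_1,d'v)$ is a direction at $q$
for some $(c',d')\ne(0,0)$. It is orthogonal to the direction $(0,v)$ at
$p$, so $d'=0$. Hence $\om_{x_1,y_2}=0$, and $p$ is linked to $q$. This
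is a contradiction.
\end{proof}

\begin{prop}\label{P:blocks}
A \wot-closed space is $1$-hyperreflexive if and only if it has the form
\eqref{E:blocks} with each $\fX_j$ reflexive and linked.
\end{prop}

\begin{proof}
Let $\S$ be $1$-hyperreflexive, and let $Z_j$ be the equivalence classes
of Lemma~\ref{L:equiv}. Let $D_j$ and $C_j$ project onto the closed spans
of the first and second coordinates of $Z_j$. By Lemma~\ref{L:unlinked},
both families of projections are pairwise orthogonal. Enlarge $D_j$ and
$C_j$ for one index $j$ to obtain partitions of the identity. (If there
are no proper null pairs, use a single block with $Z_j$ empty.) Define
\[
 \fX_j=\{X\in\B(D_j\H,C_j\K):\ip{Xx,y}=0\text{ for all }(x,y)\in Z_j\}.
\]
These spaces are reflexive, and \eqref{E:blocks} holds because $\S$ is
reflexive. In particular $\fX_j=C_j\S D_j$. A proper null pair of $\fX_j$
is therefore a null pair of $\S$ lying in $D_j\H\times C_j\K$, and so
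belongs to $Z_j$. Thus $\fX_j$ is linked.

Conversely, a space $\S$ of the stated form is reflexive. It contains
$C_i\B(\H,\K)D_j$ for $i\ne j$. So a proper null pair $(x,y)$ satisfies
$x=D_jx$ and $y=C_jy$ for a single $j$, and is null for
$\fX_j=C_j\S D_j$. Pairs in the same block are linked, and pairs in
different blocks are orthogonal. Theorem~\ref{T:test} applies.
\end{proof}

\section{Triangular Spaces}

It remains to show that the reflexive linked spaces are the triangular
ones. We begin with the easier direction. The following fact from linear
algebra will be used twice.
\begin{itemize}
\item[($*$)] If $f$ and $g$ are linear maps with $f(x)\in\bC g(x)$ for all
$x$, then $f\in\bC g$.
\end{itemize}
Indeed, $f=h\circ g$ for a linear map $h$ on the range of $g$, and every
non-zero vector is an eigenvector of $h$.

\begin{lem}\label{L:types}
Spaces of type $\mathrm{E1}$, $\mathrm{E2}$ or $\mathrm{E3}$ are
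reflexive and linked. The proper null pairs of $\A(J)$ are the pairs
$(x,\lambda Jx)$ with $0\ne x\in\dom J$ and $\lambda\ne0$.
\end{lem}

\begin{proof}
Type E1 has no proper null pairs. Type E2 is reflexive by ($*$), and is
linked because its dual has dimension at most one. The space $\A(J)$ is
reflexive by definition. Polarization gives $\om_{x,Jx'}=-\om_{x',Jx}$,
so it is linked provided that its null pairs are as stated.

The graph $G$ of $J$ is a closed subspace of $\H\oplus\ol\K$, where
$\ol\K$ is the conjugate space. The inner product there is
$\ip{(x,y),(a,b)}=\ip{x,a}+\ip{b,y}$. For $(a,b)$ and $(a',b')$ in
$G^\perp$, the operator $T=ba'^*-b'a^*$ satisfies
\[ \ip{Tx,y}=\ip{x,a'}\ip{b,y}-\ip{x,a}\ip{b',y}. \]
This vanishes for $(x,y)\in G$, so $T\in\A(J)$.

If $(x,y)$ is a proper null pair, then all these determinants vanish.
Hence there is $(\lambda,\mu)\ne(0,0)$ with
$\lambda\ip{x,a}+\mu\ip{b,y}=0$ for every $(a,b)\in G^\perp$. That is,
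$(\lambda x,\bar\mu y)\in G^{\perp\perp}=G$. Since $G$ is the graph of an
injective map, both $\lambda$ and $\mu$ are non-zero. So $x\in\dom J$ and
$y\in\bC Jx$.
\end{proof}

A pair of closed subspaces $(N,M)$ is a \emph{cut} of $\S$ if
$\S N\subset M$ and every null pair $(x,y)$ satisfies $x\in N$ or
$y\perp M$. The pairs $(0,0)$ and $(\H,\K)$ are the \emph{trivial} cuts.

Observe that if $a$ is an atom $(N,M)<(N^+,M^+)$ of a ladder, and if
$TN\subset M$ and $TN^+\subset M^+$, then
\begin{equation}\label{E:atom}
 \ip{Tx,y}=\ip{T_aB_ax,A_ay}\quad\text{for }x\in N^+\text{ and }y\perp M.
\end{equation}

\begin{lem}\label{L:locate}
Let $\L$ be a ladder consisting of cuts of $\S$, and let $(x,y)$ be a
null pair. Then there are members $(N,M)\le(N',M')$ of $\L$, either equal
or consecutive, such that $y\perp M$ and $x\in N'$.
\end{lem}

\begin{proof}
By completeness, there is a largest member $(N,M)$ with $y\perp M$, and a
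smallest member $(N',M')$ with $x\in N'$. If $(N',M')\le(N,M)$, use
$(N,M)$ twice. Otherwise the two are consecutive, since a member strictly
between them would not be a cut.
\end{proof}

We say that $(x,y)$ \emph{sits at} this member or this atom of $\L$.

\begin{prop}\label{P:tri}
Every triangular space is reflexive and linked.
\end{prop}

\begin{proof}
Let $\S=\fX(\L,\E)$. By Lemma~\ref{L:types}, $\S$ is defined by equations
$\ip{Tx,y}=0$, so it is reflexive. It contains each $\E_a$, extended by
zero, so its compression to the atom $a$ is $\E_a$. For $(N,M)\in\L$, it
also contains every operator which vanishes on $N$ and has range in $M$.
It follows that $(N,M)$ is a cut.

Take two null pairs $(x,y)$ and $(x',y')$. If they sit at the same atom
$a$, then they are linked by \eqref{E:atom}, because $\E_a$ is linked.
Otherwise the upper end of one location is at most the lower end of the
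other. So, after relabelling, there is $(N,M)\in\L$ with $x\in N$ and
$y'\perp M$. Then $\om_{x,y'}=0$, and again the pairs are linked.
\end{proof}

\section{Spaces with only Trivial Cuts}\label{S:atoms}

We now identify the linked spaces which cannot be cut. In this section,
spaces of operators are not assumed to be closed.

Two subspaces are \emph{comparable} if one contains the other. The first
lemma is a version of the classical fact that a set of pairwise adjacent
points of a Grassmannian has a common hyperplane or a common span of one
higher dimension; see \cite{Chow}.

\begin{lem}\label{L:adjacent}
Let $\F$ be a family of closed subspaces of $\K$. Suppose that the
intersection of any two incomparable members has codimension one in each.
If $X_1,X_2\in\F$ are incomparable, then at least one of $M=X_1\cap X_2$
and $U=X_1+X_2$ is comparable with every member of $\F$.
\end{lem}

\begin{proof}
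Suppose that $X\in\F$ is incomparable with $M$. Then $X$ contains neither
$X_1$ nor $X_2$, and we may assume that $X\not\subset X_1$. So
$X\cap X_1$ is a hyperplane of $X_1$. It differs from $M$, and hence is
not contained in $X_2$. Thus $X$ is incomparable with $X_2$ as well. Now
$X\cap X_1$ and $X\cap X_2$ are distinct hyperplanes of $X$. They span
$X$, and so $X\subset U$.

The orthogonal complements of the members of $\F$ satisfy the same
hypothesis. Consequently, if $Y\in\F$ is incomparable with $U$, then $Y$
is incomparable with $X_1$ and $Y\supset M$. So $M=Y\cap X_1$ is a
hyperplane of $Y$. As $Y\not\subset U$, we get $Y\cap U=M$.

If both $X$ and $Y$ exist, then $X\cap Y=X\cap M$ is a proper subspace of
both $X$ and $M$. So $X$ and $Y$ are incomparable, and $X\cap Y$ has
codimension at least two in $Y$. This is a contradiction.
\end{proof}

We apply this to the \emph{cyclic subspaces} $\ol{\S x}$. Their use, and
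the codimension one property below, have counterparts in
\cite[Proposition~2.3 and Lemma~4.1]{DL}.

\begin{lem}\label{L:codim}
Let $\S$ be a linked space with only trivial cuts and $\dim\S\ge2$. Let
$D$ be the set of first coordinates of its proper null pairs. Then $D$
spans a dense subspace of $\H$. Moreover, for every $x\ne0$, we have
$\S x\ne0$ and $\dim(\S x)^\perp\le1$.
\end{lem}

\begin{proof}
The pair $(\ol{\spn}\,D,\K)$ is a cut, so $D$ has dense span. If a closed
subspace $W$ is comparable with every cyclic subspace, then
$(\{x:\S x\subset W\},W)$ is a cut. Taking $W=0$ shows that $\S x\ne0$
for $x\ne0$. In general we obtain:
\begin{itemize}
\item[($\dagger$)] $0$ and $\K$ are the only closed subspaces comparable
with every cyclic subspace.
\end{itemize}

Next we check the hypothesis of Lemma~\ref{L:adjacent}. Let $X=\ol{\S x}$
and $X'=\ol{\S x'}$ be incomparable, and choose $y\perp X$ with
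$\om_{x',y}\ne0$. As $\S$ is linked, $\om_{x,y'}\in\bC\,\om_{x',y}$ for
all $y'\perp X'$. So the map $y'\mapsto\om_{x,y'}$ has rank one on
$X'^\perp$. Its kernel is $(X+X')^\perp$. Hence $X'$ has codimension one
in $X+X'$, and $X\cap X'$ has codimension one in $X$. By symmetry it also
has codimension one in $X'$.

Suppose now that $x_1\ne0$ and that $X_1=\ol{\S x_1}$ has codimension at
least two. By ($\dagger$), some cyclic subspace $X_2$ is incomparable
with $X_1$. The space $X_1+X_2$ is neither $0$ nor $\K$. So
Lemma~\ref{L:adjacent} and ($\dagger$) give $X_1\cap X_2=0$. Thus $X_1$
and $X_2$ are distinct lines.

By the codimension one property, a cyclic subspace of dimension at least
two contains every cyclic line. So the closed span of the cyclic lines is
comparable with every cyclic subspace, and must be $\K$. Therefore each
non-zero cyclic subspace is either a line or $\K$. In particular, for
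$x\in D$ we may write $Sx=f_x(S)u_x$, where $u_x\ne0$ and $f_x$ is a
non-zero functional on $\S$.

Let $x,x'\in D$ give distinct lines. Choose $y$ orthogonal to $u_x$ but
not to $u_{x'}$, and $y'$ orthogonal to $u_{x'}$ but not to $u_x$. The
null pairs $(x,y)$ and $(x',y')$ are linked, so $f_x$ and $f_{x'}$ are
proportional. Every line differs from $X_1$ or from $X_2$, so all the
$f_x$ are multiples of one functional $f$. An operator in $\ker f$
vanishes on $D$, and hence is zero. So $\dim\S\le1$, contrary to
hypothesis.
\end{proof}

\begin{lem}\label{L:skew}
Let $\S$ be a linked space with only trivial cuts and $\dim\S\ge2$. Then
$\S$ is contained in a space $\A(J)$ of type $\mathrm{E3}$ which has the
same null pairs.
\end{lem}

\begin{proof}
The map $(N,M)\mapsto(M^\perp,N^\perp)$ matches the cuts of $\S$ with
those of $\S^*$. So Lemma~\ref{L:codim} applies to both spaces. It shows
that in a proper null pair, either coordinate determines the other up to
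a scalar.

By Zorn's lemma, there is a maximal injective conjugate linear map $J$,
from a linear subspace of $\H$ into $\K$, such that every $(x,Jx)$ is
null. Suppose that $(u,v)$ is a proper null pair with $u\notin\dom J$.
Then $v$ is not in the range of $J$. For $0\ne x\in\dom J$, the
functionals $\om_{x,v}$ and $\om_{u,Jx}$ are non-zero by the first
paragraph, and they are proportional because $\S$ is linked. Both depend
linearly on $x$. By ($*$), we may rescale $u$ so that
\[ \om_{x,v}+\om_{u,Jx}=0\quad\text{for all }x\in\dom J. \]
Then every pair $(x+\lambda u,\,Jx+\bar\lambda v)$ is null, which
contradicts maximality.

Hence the proper null pairs of $\S$ are the non-zero pairs
$(x,\lambda Jx)$ with $\lambda\ne0$. By Lemma~\ref{L:codim}, $J$ has
dense domain and dense range.

The closure of the graph of $J$ consists of null pairs. If it contains
$(0,y)$, then $(x,Jx+y)$ is null for every $x\in\dom J$. So $y$ is
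orthogonal to $\S\dom J$. Thus $\S^*y=0$, and $y=0$ by
Lemma~\ref{L:codim}. Similarly, it contains $(x,0)$ only if $x=0$. So it
is the graph of an injective map, and by maximality $J$ is closed.

Clearly $\S\subset\A(J)$. If $\dim\H=n\le2$, then $\A(J)$ is isomorphic
to the $n\times n$ skew-symmetric matrices, and has dimension at most
one. So $\dim\H\ge3$. The null pairs agree by Lemma~\ref{L:types}.
\end{proof}

The last step is modelled on the use of a maximal nest of invariant
subspaces to triangularize an operator \cite{Ri}.

\subsection*{Proof of Theorem~\ref{T:main}}
By Propositions~\ref{P:blocks} and~\ref{P:tri}, it suffices to show that
a reflexive linked space $\S$ is triangular. Let $\L$ be a maximal chain
of cuts of $\S$. The coordinatewise intersection and closed span of a
chain of cuts are again cuts. So by maximality, $\L$ is a ladder.

Fix an atom $a$, say $(N,M)<(N^+,M^+)$, and let $\S_a=\{S_a:S\in\S\}$.
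Its null pairs are the null pairs of $\S$ in $B_a\H\times A_a\K$, so
$\S_a$ is linked.

We claim that if $(N_0,M_0)$ is a cut of $\S_a$, then
$(N\oplus N_0,M\oplus M_0)$ is a cut of $\S$. Certainly $\S$ maps
$N\oplus N_0$ into $M\oplus M_0$. Let $(x,y)$ be null for $\S$. If
$x\in N$ or $y\perp M^+$, there is nothing to check. Otherwise $y\perp M$
and $x\in N^+$, since both ends of $a$ are cuts. By \eqref{E:atom},
$(B_ax,A_ay)$ is null for $\S_a$. So $B_ax\in N_0$ or $A_ay\perp M_0$,
which proves the claim. By maximality of $\L$, the space $\S_a$ has only
trivial cuts.

If $\dim\S_a\le1$, put $\E_a=\S_a$. Otherwise let $\E_a$ be the space
given by Lemma~\ref{L:skew}. In both cases $\E_a$ contains $\S_a$ and has
the same null pairs. In particular $\S\subset\fX(\L,\E)$.

Conversely, let $T\in\fX(\L,\E)$, and let $(x,y)$ be null for $\S$. Apply
Lemma~\ref{L:locate}. If $(x,y)$ sits at a member $(N,M)$, then
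$Tx\in M\perp y$. If it sits at an atom $a$, then by \eqref{E:atom} the
pair $(B_ax,A_ay)$ is null for $\S_a$, hence for $\E_a$, and
$\ip{Tx,y}=\ip{T_aB_ax,A_ay}=0$. As $\S$ is reflexive, $T\in\S$. So
$\S=\fX(\L,\E)$. \qed

\section{Spaces without Skew Atoms}

Finally we determine where the statement in \cite{DL} is valid. Say that
$\S$ has a \emph{skew compression} if there are $x_1,x_2,x_3\in\H$ and
$y_1,y_2,y_3\in\K$ such that the matrices $[\ip{Sx_k,y_i}]$ for $S\in\S$
are exactly the $3\times3$ skew-symmetric matrices.

\begin{cor}\label{C:DL}
A $1$-hyperreflexive space has the form \eqref{E:blocks} with atoms of
types $\mathrm{E1}$ and $\mathrm{E2}$ alone if and only if it has no skew
compression.
\end{cor}

\begin{proof}
Write $\S$ as in Theorem~\ref{T:main}, and suppose that some atom is
$\A(J)$. Choose independent $x_1,x_2,x_3\in\dom J$, and put $y_i=Jx_i$.
On their span, the map $(x,x')\mapsto\om_{x,Jx'}$ is bilinear and
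alternating. By Lemma~\ref{L:types}, it is non-zero on independent
vectors. Every element of $\bigwedge^2\bC^3$ is decomposable, so the three
functionals $\om_{x_k,y_i}$ with $k<i$ are independent. This is a skew
compression.

Conversely, suppose that $\S$ has a skew compression and has the form
\eqref{E:blocks}. The pairs $(x_i,y_i)$ are proper, null and pairwise
linked. Proper null pairs in different blocks are not linked, because the
off-diagonal entries are free. So all three lie in one block. Since
$\om_{x_k,y_i}\ne0$ for $k\ne i$, the proof of Proposition~\ref{P:tri}
shows that they sit at a single atom $a$. By \eqref{E:atom}, all the
$\om_{x_k,y_i}$ factor through $\E_a$. They span a space of dimension
three, which excludes type E2. Type E1 would force $B_ax_1=0$ or
$A_ay_1=0$, and so $\om_{x_1,y_2}=0$ or $\om_{x_2,y_1}=0$. Hence $\E_a$
has type E3.
\end{proof}

The description of $1$-hyperreflexive unital algebras in
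\cite[Corollary~5.1]{DL} is deduced from the form without E3. That form
remains available.

\begin{cor}
A $1$-hyperreflexive unital algebra $\fA\subset\B(\H)$ has no skew
compression.
\end{cor}

\begin{proof}
Suppose that it has one. Choose $(\lambda_2,\lambda_3)\ne(0,0)$ so that
$y=\bar\lambda_2y_2+\bar\lambda_3y_3$ is orthogonal to $x_1$, and put
$x=\lambda_2x_2+\lambda_3x_3$. Then $(x,y)$ is null, and
$\om_{x_1,y}=-\om_{x,y_1}\ne0$. So $(x,y)$ is proper and is linked to
$(x_1,y_1)$.

For $A\in\fA$, the pair $(Ax_1,y_1)$ is null and is linked to
$(x_1,y_1)$. It is therefore linked to $(x,y)$, by Lemma~\ref{L:equiv} if
$Ax_1\ne0$ and trivially otherwise. So $\om_{Ax_1,y}$ is a multiple of
$\om_{x_1,y}$. Evaluating at $I$ gives $\ip{Ax_1,y}=0$. As $A$ was
arbitrary, $\om_{x_1,y}=0$, a contradiction.
\end{proof}

\end{document}
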